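\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\def\L{{\mathbf{L}}}
\def\M{{\mathbf{M}}}
\def\cO{\mathcal{O}}
\def\Pic{\mathrm{Pic}}
\def\ch{\mathrm{ch}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\qed{{\hfill $\Diamond$} \bigskip}
\newcommand{\la}[1]{^{\langle #1\rangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[proposition]{Example}
}

\title{The Chern character of the Laughlin vector bundle from one moving quasi-hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Laughlin states of $N$ particles on a closed Riemann surface $C$ of genus $g$ form a vector bundle over $\Pic^d(C)$. Its rank and slope model the degeneracy and the conductance in the fractional quantum Hall effect. Klevtsov and Zvonkine found its Chern character by applying the Grothendieck--Riemann--Roch formula on the symmetric power $S^NC$.

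We give a simpler proof of their theorem. Placing one particle at a variable point of $C$ yields a short exact sequence that relates $N$ particles to $N-1$. Integrating its Chern characters over $C$ gives a recursion with a unique solution, and the theorem reduces to the identity $j\binom nj=(n-j+1)\binom n{j-1}$. The proof needs neither the Grothendieck--Riemann--Roch formula nor the cohomology ring of $S^NC$, and it removes the hypothesis $N>2g-1$.
\end{abstract}

\section{Introduction: from Laughlin states to a recursion}

\subsection{Laughlin states}

Laughlin~\cite{Lau} explained the plateaux of the Hall conductance at the values $1/b$ by means of wave functions that are holomorphic in the positions $z_1,\dots,z_N$ of the particles and divisible by $\prod_{j<k}(z_j-z_k)^b$. On a closed Riemann surface $C$ of genus $g$, a magnetic field of flux $d$ is described by a line bundle of degree $d$, and the wave function is a section of this bundle in each variable. Changing the Aharonov--Bohm fluxes moves the line bundle in $\Pic^d(C)$. The states thus form a vector bundle over $\Pic^d(C)$, whose rank is the degeneracy of the ground state and whose slope is the Hall conductance. We refer to~\cite[Section~1]{KZ} for the physics.

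\subsection{The vector bundle of Laughlin states}

Fix an integer $b\geq1$. Let $q:C^N\to S^NC$ be the quotient by the symmetric group, and let $\Delta=\sum_{j<k}\Delta_{jk}$ be the sum of the diagonals of $C^N$.

By a {\em family of degree $d$} over a connected projective manifold $T$ we mean a line bundle $M$ on $C\times T$ of degree $d$ along $C$. Let $\M$ be the tensor product of the $N$ pull-backs of $M$ to $C^N\times T$. We define a sheaf $M\la N$ on $S^NC\times T$ as follows. Its sections over an open set are the sections of $\M(-b\Delta)\subset\M$ over the preimage of that set which are symmetric if $b$ is even, and antisymmetric if $b$ is odd. This sheaf is a line bundle (Proposition~\ref{Prop:descent}). We put
$$
V_N(M)=\pi_*M\la N,\qquad \pi:S^NC\times T\to T.
$$
For $N=0$ we have $M\la0=V_0(M)=\cO_T$.

For every $d$, choose a universal line bundle $L$ on $C\times\Pic^d(C)$ whose first Chern class vanishes on $\{\mathrm{point}\}\times\Pic^d(C)$. Then $L\la N$ is the line bundle called $\L_b$ in~\cite{KZ}, and $V_{N,d}=\pi_*\L_b$ is the {\em Laughlin bundle}.

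\subsection{Prior state of the art}

\paragraph{A. The original proof.} Klevtsov and Zvonkine~\cite{KZ} computed $\ch(V_{N,d})$ for $N>2g-1$, and so established the predictions of Wen--Niu~\cite{WN} and Wen--Zee~\cite{WZ} for Laughlin states. They start from Mattuck's description~\cite{Mattuck} of $S^NC$ as a projective bundle over the Jacobian with known Chern classes. They then compute $c_1(\L_b)$ and the Todd class of $S^NC$, and apply the Grothendieck--Riemann--Roch formula. The result is evaluated by two successive push-forwards and a change of variables in a residue.

\paragraph{B. Later work.} Abad Aldonza and Dupont~\cite{AD} extended the formula to multilayer states. Dupont and Klevtsov~\cite{DK} found its analogue over the space of positions of localized quasi-holes. Both papers rest on the same projective bundle and on the Grothendieck--Riemann--Roch formula. In the completely filled case, Eum~\cite{Eum} describes the Laughlin bundle by theta functions.

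\paragraph{C. Sources of the present method.} In physics it is well known that removing a particle amounts to creating $b$ quasi-holes~\cite{Lau,Read}. Our exact sequence is an algebraic form of this idea, and its outer terms are quasi-hole bundles of the kind studied in~\cite{DK}. For $N=1$ it is Schwarzenberger's sequence of Picard sheaves~\cite{Sch}, which Ein and Lazarsfeld~\cite{EL} used with a moving point to prove stability. Induction on the number of points through an incidence variety is a standard tool for Hilbert schemes~\cite{EGL}. The degree-lowering operator in our recursion is convolution with the curve in its Jacobian, studied for instance in~\cite{Pol}. What appears to be new is that the moving point alone determines the whole Chern character. For the local description of $\L_b$ and the use of Kodaira's theorem we follow~\cite{KZ}, except that we check ampleness directly on $C^N$.

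\subsection{Main results}

Set
\begin{equation}\label{Eq:n}
p=d-b(N+g-1),\qquad n=n(N,d)=N-g+p.
\end{equation}
The hypotheses of~\cite[Theorems~1 and~2]{KZ} are $N>2g-1$ and $p>-(N-g+1)$. The second one says that $n\geq0$. We prove both theorems under this condition alone, for every $N\geq0$.

\begin{theorem}[Vanishing]\label{thm:van}
If $n\geq0$, then $R^i\pi_*\L_b=0$ for all $i\geq1$, and $V_{N,d}$ is locally free.
\end{theorem}

Let $\theta$ be the theta class of $\Pic^d(C)$. It splits as $\theta=\tau_1+\dots+\tau_g$ with $\tau_i^2=0$, see Section~\ref{Ssec:classes}. For $I\subset\{1,\dots,g\}$ put
$$
u_i=b-\tau_i,\qquad u_I=\prod_{i\in I}u_i.
$$

\begin{theorem}[Chern character]\label{thm:ch}
If $n\geq0$, then
\begin{equation}\label{Eq:main}
\ch(V_{N,d})=\sum_{I\subset\{1,\dots,g\}}\binom{n}{N-|I|}\,u_I.
\end{equation}
Equivalently, for every $m\geq0$,
\begin{equation}\label{Eq:KZ}
\ch_m(V_{N,d})=\sum_{k=m}^g\binom{g-m}{k-m}\binom{N-g+p}{k-g+p}\,b^{k-m}\,\frac{(-\theta)^m}{m!}.
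\end{equation}
\end{theorem}

\paragraph{The case $p<0$.} Here $n<N-g$, so every term of~\eqref{Eq:main} is zero and there are no Laughlin states.

\paragraph{The case $p=0$.} Here $n=N-g$, so only $I=\{1,\dots,g\}$ contributes, and $\ch(V_{N,d})=\prod_i(b-\tau_i)=b^ge^{-\theta/b}$.

\paragraph{The idea of the proof.} Substitute $z_N=z$ in a Laughlin state. The result is a state of $N-1$ particles that vanishes to order $b$ at $z$. The kernel of the substitution consists of the $N$-particle states that vanish at $z$, that is, have a quasi-hole there. Now let $z$ run over $C$. The space we started from does not depend on $z$, so the integrals over $C$ of the Chern characters of the kernel and of the image add up to zero. This relation determines the answer for $N$ particles from the answer for $N-1$.

\subsection{Notation}

\begin{itemize}
\item Cohomology has rational coefficients, and pull-backs under projections are not written.
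\item Translations identify the cohomology rings of all the $\Pic^d(C)$ with one ring $H^*(\Pic)$.
\item $\xi\in H^2(C)$ is the class of a point.
\item $\int_C:H^*(C\times T)\to H^{*-2}(T)$ takes the coefficient of $\xi$ in the K\"unneth decomposition.
\item A superscript $(j)$ marks a class pulled back from the $j$th factor of $C^N$, and $X=\xi^{(1)}+\dots+\xi^{(N)}$.
\item $\binom nj=0$ unless $0\leq j\leq n$.
\end{itemize}

\section{Classical facts on the cohomology of $C\times\Pic^d(C)$}

\subsection{The diagonal and the universal line bundle}\label{Ssec:classes}

Let $(\alpha_i,\beta_i)_{i=1}^g$ be a symplectic basis of $H^1(C,\Z)$, so that $\alpha_i\beta_j=\delta_{ij}\xi$ and $\alpha_i\alpha_j=\beta_i\beta_j=0$. The K\"unneth decomposition of a diagonal is
\begin{equation}\label{Eq:diag}
[\Delta_{jk}]=\xi^{(j)}+\xi^{(k)}-\sum_{i=1}^g\left(\alpha_i^{(j)}\beta_i^{(k)}+\alpha_i^{(k)}\beta_i^{(j)}\right).
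\end{equation}
Define $\alpha'_i,\beta'_i\in H^1(\Pic)$ by the K\"unneth decomposition
$$
c_1(L)=d\xi+\eta,\qquad \eta=\sum_{i=1}^g\eta_i,\qquad \eta_i=\alpha_i\beta'_i+\alpha'_i\beta_i.
$$
These classes do not depend on $d$, because twisting $L$ by a fixed point of $C$ does not change $\eta$. Put $\tau_i=\alpha'_i\beta'_i$. Since odd classes anticommute,
\begin{equation}\label{Eq:rel}
\tau_i^2=\xi^2=\xi\eta_i=0,\qquad \eta_i\eta_j=-2\delta_{ij}\,\xi\tau_i.
\end{equation}
The classical formula $\eta^2=-2\xi\theta$ (\cite[Ch.~VIII, \S2]{ACGH}) therefore reads $\theta=\sum_i\tau_i$. The only other property of $\theta$ that we use is that it is ample.

\subsection{Classifying maps}\label{Ssec:class}

Let $M$ be a family of degree $d$ over $T$. By the universal property of $L$, there are a map $f:T\to\Pic^d(C)$ and a line bundle $R$ on $T$ with
\begin{equation}\label{Eq:univ}
M\simeq(\mathrm{id}\times f)^*L\otimes R.
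\end{equation}
Hence $f^*\alpha'_i$, $f^*\beta'_i$ and $c_1(R)$ can be read off from the K\"unneth decomposition
\begin{equation}\label{Eq:read}
c_1(M)=d\xi+\sum_{i=1}^g\left(\alpha_i\cdot f^*\beta'_i+f^*\alpha'_i\cdot\beta_i\right)+c_1(R).
\end{equation}
We apply this to two families.

\begin{lemma}\label{Lem:nef}
The class $(N+g-1)X-[\Delta]$ on $C^N$ is nef.
\end{lemma}

\paragraph{Proof.} Take the family $\cO_C(-z_1-\dots-z_N)$ over $C^N$. By~\eqref{Eq:diag} and~\eqref{Eq:read}, $f^*\alpha'_i=\sum_j\alpha_i^{(j)}$ and $f^*\beta'_i=\sum_j\beta_i^{(j)}$. Multiplying out and using~\eqref{Eq:diag} again,
$$
f^*\theta=gX+\sum_{j<k}\left(\xi^{(j)}+\xi^{(k)}-[\Delta_{jk}]\right)=(N+g-1)X-[\Delta].
$$
A pull-back of an ample class is nef. \qed

Next take $T=C\times\Pic^d(C)$, and write the points of $C\times T$ as $(y,z,w)$. For $a\geq0$, let $L(-az)$ be the family of degree $d-a$ over $T$ obtained by pulling back $L$ along $(y,w)$ and twisting by $-a\{y=z\}$. Its classifying map is
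$$
f_a:C\times\Pic^d(C)\to\Pic^{d-a}(C),\qquad (z,w)\mapsto w-az.
$$
Let $R_a$ be the corresponding line bundle in~\eqref{Eq:univ}.

\begin{lemma}\label{Lem:fa}
On $C\times\Pic^d(C)$ we have $c_1(R_a)=-a\xi$ and $f_a^*u_i=u_i-a\eta_i-a^2\xi$.
\end{lemma}

\paragraph{Proof.} By~\eqref{Eq:diag} and~\eqref{Eq:read}, $c_1(R_a)=-a\xi$, $f_a^*\alpha'_i=\alpha'_i+a\alpha_i$ and $f_a^*\beta'_i=\beta'_i+a\beta_i$. So $f_a^*\tau_i=\tau_i+a\eta_i+a^2\xi$. \qed

\section{An exact sequence for $\L_b$}

\begin{proposition}\label{Prop:descent}
The sheaf $M\la N$ is a line bundle whose pull-back to $C^N\times T$ is $\M(-b\Delta)$. Its formation commutes with base change in $T$, and $(M\otimes R)\la N=M\la N\otimes R^{\otimes N}$ for every line bundle $R$ on $T$.
\end{proposition}

\paragraph{Proof.} Any finite subset of $C$ lies in a disjoint union $U$ of small discs. We identify $U$ with an open subset of $\C$ and, working locally on $T$, choose a frame $e$ of $M$ over $U$. Then
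$$
s_N(e)=\prod_{j<k}(z_j-z_k)^b\;e(z_1)\otimes\dots\otimes e(z_N)
$$
is a frame of $\M(-b\Delta)$ over $U^N$. A multiple $h\,s_N(e)$ has the required symmetry exactly when $h$ is symmetric, that is, when $h$ descends to $S^NU$. So $s_N(e)$ is also a frame of $M\la N$, and all the assertions follow. \qed

Let again $T=C\times\Pic^d(C)$. We write $L_z$ for $L$ viewed as a line bundle on the base $T$, and $L$ for the family $L(-az)$ with $a=0$. For $N\geq1$ define
$$
\iota:S^{N-1}C\times T\to S^NC\times T,\qquad (D,z,w)\mapsto(D+z,z,w).
$$

\begin{proposition}\label{Prop:seq}
The inclusion $L(-z)\subset L$ and the substitution $z_N=z$ give an exact sequence
$$
0\to L(-z)\la N\to L\la N\to\iota_*\left(L(-bz)\la{N-1}\otimes L_z\right)\to0.
$$
\end{proposition}

\paragraph{Proof.} Both maps are defined without choices, so we may work locally. Take $U$ as above, containing $z_1,\dots,z_N$ and $z$. A point of $S^NU$ is a monic polynomial $P(y)=\prod_j(y-z_j)$, and the coefficients of $P$ are coordinates. Division by $y-z$ shows that $\iota$ is an isomorphism onto the smooth hypersurface with equation $P(z)=0$.

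If $e$ is a frame of $L$, then $e_a(y)=(y-z)^ae(y)$ is a frame of $L(-az)$. From the definition of $s_N$,
$$
s_N(e_1)=(-1)^NP(z)\,s_N(e),\qquad s_N(e)\big|_{z_N=z}=s_{N-1}(e_b)\otimes e(z).
$$
In these frames the first map is multiplication by $\pm P(z)$, and the second is the restriction of functions to $\{P(z)=0\}$. So the sequence is exact. \qed

\section{Applying the exact sequence}

\subsection{The Kodaira vanishing}

We use four standard facts about line bundles on projective manifolds.
\begin{itemize}
\item[(i)] A line bundle whose first Chern class is the sum of an ample class and a nef class is ample~\cite[Cor.~1.4.10]{Laz}.
\item[(ii)] A line bundle is ample if its pull-back under a finite surjective map is ample~\cite[Cor.~1.2.28]{Laz}.
\item[(iii)] If $A\otimes K^{-1}$ is ample, where $K$ is the canonical bundle, then $H^i(A)=0$ for $i\geq1$ (Kodaira, see~\cite[Thm~4.2.1]{Laz}).
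\item[(iv)] If a line bundle on $Y\times T$ has no higher cohomology on any $Y\times\{t\}$, then its higher direct images on $T$ vanish, and its direct image is locally free and commutes with base change~\cite[\S5]{Mum}.
\end{itemize}
Theorem~\ref{thm:van} is the case $M=L$ of the next statement.

\begin{proposition}\label{Prop:van}
Let $M$ be a family of degree $d$, and assume $n=n(N,d)\geq0$. Then $R^i\pi_*M\la N=0$ for $i\geq1$, and $V_N(M)$ is a vector bundle. With $f$ and $R$ as in~\eqref{Eq:univ},
$$
V_N(M)\simeq f^*V_{N,d}\otimes R^{\otimes N}.
$$
\end{proposition}

\paragraph{Proof.} The case $N=0$ is trivial, so let $N\geq1$. By~(iv) and Proposition~\ref{Prop:descent}, it suffices to show that $M\la N$ has no higher cohomology when $T$ is a point. The Jacobian of the elementary symmetric functions is $\pm\prod_{j<k}(z_j-z_k)$, so $q^*K_{S^NC}=K_{C^N}(-\Delta)$. Hence the first Chern class of $q^*(M\la N\otimes K_{S^NC}^{-1})$ is
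$$
(d-2g+2)X-(b-1)[\Delta]=(n+1)X+(b-1)\bigl((N+g-1)X-[\Delta]\bigr).
$$
On the right, the first term is ample, and the second is nef by Lemma~\ref{Lem:nef}. Now apply (i), (ii) and (iii). \qed

\subsection{The recursion}

From now on $n\geq0$ is fixed. For each $N\geq0$ let $d_N$ be the degree with $n(N,d_N)=n$, and put
$$
F_N=\ch(V_{N,d_N})\in H^*(\Pic).
$$

\begin{proposition}\label{Prop:rec}
We have $F_0=1$. For $N\geq1$ and $c=n+1+g-N$ we have
\begin{equation}\label{Eq:rec}
\int_Ce^{-N\xi}\,f_1^*F_N+\int_Ce^{(c+bg)\xi+\eta}\,f_b^*F_{N-1}=0.
\end{equation}
No other sequence in $H^*(\Pic)$ satisfies these conditions.
\end{proposition}

\paragraph{Proof.} The bundle $V_{0,d}$ is the trivial line bundle, so $F_0=1$. For $N\geq1$ take $d=d_N+1$. By~\eqref{Eq:n},
$$
d-b=d_{N-1},\qquad d-b(N-1)=c+bg.
$$
The three terms of the sequence in Proposition~\ref{Prop:seq} thus have parameters $n$, $n+1$ and $n$, and Proposition~\ref{Prop:van} applies to each. Pushing the sequence forward, we get an exact sequence of vector bundles on $C\times\Pic^d(C)$:
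$$
0\to f_1^*V_{N,d_N}\otimes R_1^{\otimes N}\to V_{N,d}\to f_b^*V_{N-1,d_{N-1}}\otimes R_b^{\otimes(N-1)}\otimes L_z\to0.
$$
The middle term comes from $\Pic^d(C)$, so $\int_C$ kills its Chern character. Since $c_1(R_a)=-a\xi$ and $c_1(L_z)=d\xi+\eta$, the additivity of $\ch$ gives~\eqref{Eq:rec}.

On $\{\mathrm{point}\}\times\Pic^d(C)$ the map $f_1$ is a translation. So for every $F\in H^*(\Pic)$,
$$
\int_Ce^{-N\xi}f_1^*F=-NF+\int_Cf_1^*F.
$$
The operator $\int_Cf_1^*$ lowers degrees by $2$, so it is nilpotent. As $N\neq0$, the operator $-N+\int_Cf_1^*$ is invertible, and~\eqref{Eq:rec} determines $F_N$ from $F_{N-1}$. \qed

\begin{example}
In genus $0$ the recursion is $NF_N=(n+1-N)F_{N-1}$, whence $F_N=\binom nN$.

For $N=1$ in any genus it is $F_1-\int_Cf_1^*F_1=d_1+1-\theta$. Since $\int_Cf_1^*\theta=g$, the solution is $F_1=d_1+1-g-\theta$. So the first step of the recursion already produces the rank and the Chern character of the Picard bundle, which are the input of the proof in~\cite{KZ}.
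\end{example}

\subsection{Computations}

It remains to check that the right-hand side of~\eqref{Eq:main} satisfies the recursion.

\begin{lemma}\label{Lem:int}
For all integers $N,c$ and every $I\subset\{1,\dots,g\}$,
\begin{align*}
\int_Ce^{-N\xi}\,f_1^*u_I&=-Nu_I-\sum_{i\in I}u_{I\setminus\{i\}},\\
\int_Ce^{(c+bg)\xi+\eta}\,f_b^*u_I&=c\,u_I+\sum_{i\notin I}u_{I\cup\{i\}}.
\end{align*}
\end{lemma}

\paragraph{Proof.} By Lemma~\ref{Lem:fa} and the relations~\eqref{Eq:rel},
$$
f_a^*u_I=u_I-\sum_{i\in I}(a\eta_i+a^2\xi)\,u_{I\setminus\{i\}}.
$$
Taking $a=1$ gives the first formula. For the second, \eqref{Eq:rel} and $bg-\theta=\sum_iu_i$ give
$$
e^{(c+bg)\xi+\eta}=1+\eta+\Bigl(c+\sum_{i=1}^gu_i\Bigr)\xi.
$$
The coefficient of $\xi$ in the product of this class with $f_b^*u_I$ is
$$
\Bigl(c+\sum_{i=1}^gu_i\Bigr)u_I-\sum_{i\in I}(b^2-2b\tau_i)\,u_{I\setminus\{i\}}.
$$
Since $b^2-2b\tau_i=u_i^2$, the last sum cancels the terms $u_iu_I$ with $i\in I$. \qed

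\paragraph{Proof of Theorem~\ref{thm:ch}.} Let $G_N=\sum_I\binom n{N-|I|}u_I$, so that $G_0=1$. Substitute $G_N$ and $G_{N-1}$ into the left-hand side of~\eqref{Eq:rec} and apply Lemma~\ref{Lem:int}. A set $I$ with $k$ elements arises in $g-k$ ways by removing an element from a larger set, and in $k$ ways by adding an element to a smaller one. Hence, with $j=N-k$, the class $u_I$ occurs with coefficient
\begin{multline*}
-N\binom nj-(g-k)\binom n{j-1}+(n+1+g-N)\binom n{j-1}+k\binom nj\\
=(n-j+1)\binom n{j-1}-j\binom nj=0.
\end{multline*}
By Proposition~\ref{Prop:rec}, $F_N=G_N$ for all $N$. This is~\eqref{Eq:main}.

Finally, $\theta^m/m!$ is the sum of all products of $m$ distinct classes $\tau_i$, and a given set of $m$ indices lies in $\binom{g-m}{k-m}$ sets $I$ of size $k$. The part of degree $2m$ of $\sum_{|I|=k}u_I$ is therefore
$$
\binom{g-m}{k-m}\,b^{k-m}\,\frac{(-\theta)^m}{m!}.
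$$
Since $\binom n{N-k}=\binom{N-g+p}{k-g+p}$, formula~\eqref{Eq:KZ} is the part of degree $2m$ of~\eqref{Eq:main}. \qed

\begin{thebibliography}{99}

\bibitem{AD} M.~Abad Aldonza, F.~Dupont, {\em Chern classes of the multilayer fractional quantum Hall bundle on Riemann surfaces}, arXiv:2509.17515.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\em Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem{DK} F.~Dupont, S.~Klevtsov, {\em Chern classes of Laughlin bundles on the quasihole moduli space}, arXiv:2605.18089.

\bibitem{EL} L.~Ein, R.~Lazarsfeld, {\em Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in: Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179 (1992), 149--156.

\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche, M.~Lehn, {\em On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

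\bibitem{Eum} K.~Eum, {\em Moore--Read construction and explicit monodromies of Laughlin states on Riemann surfaces}, arXiv:2608.19619.

\bibitem{KZ} S.~Klevtsov, D.~Zvonkine, {\em The Chern character of the Laughlin vector bundle in the Fractional Quantum Hall Effect}, arXiv:2506.20363.

\bibitem{Lau} R.~B.~Laughlin, {\em Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations}, Phys. Rev. Lett. 50 (1983), 1395--1398.

\bibitem{Laz} R.~Lazarsfeld, {\em Positivity in Algebraic Geometry~I}, Springer, 2004.

\bibitem{Mattuck} A.~Mattuck, {\em Symmetric products and Jacobians}, Amer. J. Math. 83 (1961), 189--206.

\bibitem{Mum} D.~Mumford, {\em Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Pol} A.~Polishchuk, {\em Lie symmetries of the Chow group of a Jacobian and the tautological subring}, J. Algebraic Geom. 16 (2007), 459--476.

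\bibitem{Read} N.~Read, {\em Order parameter and Ginzburg--Landau theory for the fractional quantum Hall effect}, Phys. Rev. Lett. 62 (1989), 86--89.

\bibitem{Sch} R.~L.~E.~Schwarzenberger, {\em Jacobians and symmetric products}, Illinois J. Math. 7 (1963), 257--268.

\bibitem{WN} X.-G.~Wen, Q.~Niu, {\em Ground-state degeneracy of the fractional quantum Hall states in the presence of a random potential and on high-genus Riemann surfaces}, Phys. Rev. B 41 (1990), 9377--9396.

\bibitem{WZ} X.-G.~Wen, A.~Zee, {\em Shift and spin vector: new topological quantum numbers for the Hall fluids}, Phys. Rev. Lett. 69 (1992), 953--956.

\end{thebibliography}

\end{document}
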